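\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gal}{Gal}

\begin{document}

\title{Liftable wild actions and the specialization of plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite group actions in characteristic $p$, in any dimension, that lift to a given ring of characteristic zero. Their wild inertia groups have bounded order, independently of the residue field. If the ring has ramification index $e$, the wild inertia groups have order at most $p^r$, and $p\ge 50e^2r$, then every wildly ramified divisor over the quotient has positive discrepancy. The action need not be linear and the group need not be cyclic. It follows that, under the same condition, the plurigenera of a smooth proper Deligne--Mumford stack do not drop on reduction modulo $p$.
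\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and a complete discrete valuation ring $O$ of characteristic zero with residue field $k$. We write $\varpi$ for a uniformizer of $O$ and $e$ for the valuation of $p$.

The local lifting problem asks which finite group actions on $k[[x]]$ come from characteristic zero. Cyclic actions do, by the work of Obus--Wewers \cite{OW} and Pop \cite{Pop}. Dang \cite{Dang} showed that their equal-characteristic deformations extend in towers, with a view to the geometry of moduli spaces of covers. Lifting in towers is treated in a recent preprint of Kalita and Ray \cite{KR}.

Moduli theory also supplies many wild actions in higher dimension that come with a lift. If an object has unobstructed deformations, then its automorphism group acts on a deformation ring $W(k)[[x_1,\dots,x_N]]$, even when the object does not lift together with its automorphisms. The quotients by these actions are the singularities of the moduli space. In characteristic zero they are controlled by the Reid--Shepherd-Barron--Tai criterion \cite{Reid,Tai}, on which the computation of Kodaira dimensions of moduli spaces rests \cite{HM,Tai}. Wild quotients can be much worse: they need not even be log canonical \cite{Yas19}. One is led to ask whether the existence of a lift prevents this.

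\begin{question}\label{question}
Let $\mathcal X$ be a smooth proper Deligne--Mumford stack over $O$. If the coarse space of its generic fiber is of general type, is the same true of its special fiber?
\end{question}

As resolutions are not available, we use function fields. For a field $F$ finitely generated over a perfect field, let $P_n(F)$ be the dimension of the space of $n$-canonical forms that are regular at every divisorial valuation of $F$. This is the usual plurigenus if $F$ has a smooth proper model. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $\mathcal X$ be a smooth proper Deligne--Mumford stack over $O$ whose two fibers are geometrically connected and have trivial generic stabilizer. Let $F_\eta$ and $F_k$ be their function fields. Suppose that no $k$-point of $\mathcal X$ has an automorphism group of order divisible by $p^{r+1}$, and that
\[ p\ge 50e^2r. \]
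Then $P_n(F_k)\ge P_n(F_\eta)$ for all $n\ge1$. In particular, if $F_\eta$ is of general type, then so is $F_k$.
\end{theorem}

The dimension of $\mathcal X$ plays no role, and nothing is assumed about the structure of the stabilizers or about how they act.

The theorem follows from a local statement. Let $\widetilde X$ be a smooth affine $O$-scheme with irreducible special fiber $X$. Let $\Gamma$ be a finite group that acts on $\widetilde X$ over $O$, and faithfully on $X$. A divisorial valuation $v$ of $k(X)^\Gamma$ with center on $X/\Gamma$ has an inertia group in $\Gamma$, well defined up to conjugacy. It also has a log discrepancy $a(v)$, recalled in \S\ref{secdiscrepancy}.

\begin{theorem}\label{thmlocal}
Suppose that the Sylow $p$-subgroup of the inertia group of $v$ has order $p^r>1$, and that $p\ge50e^2r$. Then $a(v)>1$.
\end{theorem}

Thus, when this condition holds for all wild inertia groups, only tame valuations can prevent $X/\Gamma$ from being canonical or terminal. Our last theorem holds for every $p$. It is a version of Minkowski's bound for the $p$-adic polydisc, and it obstructs lifting over a fixed ring in every dimension.

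\begin{theorem}\label{thmminkowski}
Let $P$ be a group of $O$-automorphisms of $O[[X_1,\dots,X_N]]$ of order $p^r$, where $N\ge1$. Then
\[ p^r\le\binom{2Ner+N}{N}. \]
In particular, $|P|\le\big(18eN\log_2(9eN)\big)^N$.
\end{theorem}

\begin{remark}
The closest earlier results concern linear actions of cyclic groups. Yasuda \cite{Yas14,Yas19} determined the minimal discrepancy of $\mathbb A^N/(\mathbb Z/p)$, and Tanno and Yasuda \cite{TY} treated $\mathbb Z/p^n$. Benozzo and Posva give a discrepancy formula for non-linear $\mathbb Z/p$-quotients \cite[Appendix A]{BP}. Yasuda asks for criteria for general wild quotients to be log terminal in \cite[Problem 3.1]{Yas21}. Theorem \ref{thmlocal} provides one for liftable actions.
\end{remark}

\begin{remark}
Some hypothesis on $p$ is needed in Theorem \ref{thmmain}. Let $p=2$, let $E$ be an elliptic curve over $W(k)$ with supersingular reduction, and let $\mathcal X=[E^2/\pm1]$. Then $F_\eta$ is the function field of a K3 surface, while $F_k$ is rational \cite{Shioda}. We do not know whether the dependence on $r$ can be removed, and we have not optimized the constant $50$.
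\end{remark}

\begin{remark}
For $N=r=1$, Theorem \ref{thmminkowski} reads $p\le2e+1$. For odd $p$ this is attained by the homography of order $p$ over $W(k)[\zeta_p+\zeta_p^{-1}]$ \cite{BM}. The diagonal action of $\mu_{p^s}^N$ over $W(k)[\zeta_{p^s}]$ shows that the exponent of $e$ in the second bound is optimal.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thmmain}}
\begin{enumerate}[label=Step \arabic*.]
\item In characteristic zero, the relation $\sigma^p=1$ prevents $\sigma$ from being too close to the identity. We record this for weighted valuations on a polydisc in \S\ref{secpolydisc}, where we also prove Theorem \ref{thmminkowski}.
\item A valuation $v$ gives two lattices of differentials. One comes from $X$, and the other from the valuation ring of $v$. Let $\Delta$ be the distance between them. We show that the logarithmic different at $v$ is at most $\theta\Delta$, with $\theta$ about $16e^2r/p$ (\S\ref{secdifferent}). This is where the lift is used.
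\item We have $a(v)\ge(1-2\theta)\Delta$. Repeating Step 2 on a generic arc shows that $\Delta\ge(1-1/p)/\theta$. This gives Theorem \ref{thmlocal} (\S\ref{secdiscrepancy}).
\item Tame valuations are compared directly with characteristic zero (\S\ref{secproof}).
\end{enumerate}

Step 1 is a variant of the classical bounds for the different in mixed characteristic \cite[III, \S6]{Serre}. The comparison of a Galois lattice with lattices defined over the base field, in Step 2, is in the spirit of the tuning modules of Wood and Yasuda \cite{WY}.

\subsection{Notation and conventions}
For an algebraically closed field $\kappa\supseteq k$, put $O_\kappa=O\otimes_{W(k)}W(\kappa)$. This ring again has uniformizer $\varpi$ and ramification index $e$. If $L/K$ is a Galois extension with basis $(\beta_j)$, then $(\beta_j^*)$ denotes the dual basis for the trace form. For $\sigma,\tau\in\gal(L/K)$ we have
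\begin{equation}\label{eqdual}
\sum_j\tau(\beta_j^*)\,\sigma(\beta_j)=\delta_{\sigma,\tau}.
\end{equation}

\section{Actions on polydiscs}\label{secpolydisc}

\subsection{Weighted valuations}
Let $A=O_\kappa[[X_1,\dots,X_N]]$, with maximal ideal $\mathfrak m$, and let $P$ be a finite $p$-group of $O_\kappa$-automorphisms of $A$. We call $\mathfrak m/(\mathfrak m^2,\varpi)$ the \emph{cotangent representation} of $P$.

Assign positive real weights to $\varpi,X_1,\dots,X_N$. They define a valuation $w$ on $A$, where $w(y)$ is the least weight of a term of $y$. If $w(\sigma X_i)\ge w(X_i)$ for all $i$ and all $\sigma\in P$, then $w(\sigma y)\ge w(y)$ for all $y$. Applying this to $\sigma^{-1}$ as well, we see that $w$ is then $P$-invariant.

\begin{lemma}\label{lemmakummer}
Let $H'\subset H$ be subgroups of $P$ with $[H:H']=p$, and let $\sigma\in H\setminus H'$. If $w(p)<(p-1)\gamma$, then there is a nonzero $y\in A^{H'}$ with $w(\sigma y-y)<w(y)+\gamma$.
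\end{lemma}

\begin{proof}
By Galois theory, some $y_0\in A^{H'}$ is not fixed by $\sigma$. Put $y_i=(\sigma-1)^iy_0\in A^{H'}$. As $\sigma^py_0=y_0$, we have
\[ \sum_{i=1}^p\binom pi y_i=0. \]
If the lemma fails, then $w(y_i)\ge w(y_1)+(i-1)\gamma$ for all $i\ge1$. The nonzero term $py_1$ then has strictly smaller valuation than all the others, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thmminkowski}}
The cotangent representation is unipotent. We may therefore choose coordinates such that
\[ \sigma X_i-X_i\in(X_{i+1},\dots,X_N,\varpi)+\mathfrak m^2\qquad(\sigma\in P). \]
Put $w(X_i)=N+i-1$ and $w(\varpi)=2N$. Then $u_i(\sigma):=\sigma X_i/X_i-1$ satisfies $w(u_i(\sigma))\ge1$, and $w$ is invariant. Put $D=w(|P|)=2Ner$.

Let $L=\Frac A$ and $K=L^P$. The extension $L/K$ is separable, and $w$ is the only extension of the discrete valuation $w|_K$. So $L$ has a $K$-basis $(\beta_j)$ with $w(\sum c_j\beta_j)=\min_j w(c_j\beta_j)$ for all $c_j\in K$. The $j$-th coordinate of $1/\beta_j^*$ in this basis is $\Tr(1)=|P|$. Hence
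\begin{equation}\label{eqhensel}
w(\beta_j^*)+w(\beta_j)\ge-D.
\end{equation}

Suppose that $|P|>\binom{D+N}N$. Then there are $c_\sigma\in L$, not all zero, such that $\sum_\sigma c_\sigma u(\sigma)^\alpha=0$ for all multi-indices $\alpha$ with $|\alpha|\le D$. Scale them so that $w(c_\sigma)\ge0$ for all $\sigma$, and $c_\tau=1$ for some $\tau$. Consider the $K$-linear operator $\Theta=\sum c_\sigma\sigma$. For a monomial $X^\alpha$ we have
\[ \Theta(X^\alpha)=X^\alpha\sum_\sigma c_\sigma\prod_i\big(1+u_i(\sigma)\big)^{\alpha_i}. \]
The terms of degree at most $D$ in the $u_i$ cancel. So $w(\Theta y)\ge w(y)+D+1$ when $y$ is a monomial. By continuity this holds for $y\in A$. It then holds for $y\in L$, because every element of $L$ has a denominator in $A^P$.

By \eqref{eqdual} we have $1=c_\tau=\sum_j\tau(\beta_j^*)\Theta(\beta_j)$. By \eqref{eqhensel}, every term on the right has positive valuation. This contradiction proves the first bound.

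For the second, assume $r\ge1$ and put $t=p^{r/N}$. The first bound gives
\[ t\le3(2er+1)\le9er\le9eN\log_2t. \]
For $c\ge9$, the inequality $t\le c\log_2t$ implies $t\le2c\log_2c$. \qed

\section{Galois lattices and the different}\label{secdifferent}

\subsection{Setup}\label{secsetup}
Let $R$ be a discrete valuation ring containing $k$, with fraction field $K$, uniformizer $\pi$, and valuation $v$ such that $v(\pi)=1$. Let $K'/K$ be a finite Galois extension with group $G$, and let $R'$ be the integral closure of $R$ in $K'$. We assume that $G$ is its own inertia group. Thus $R'$ is a discrete valuation ring, and $G$ acts trivially on its residue field. The residue extension may be inseparable.

Let $z$ be a uniformizer of $R'$, and write $v(z)=1/\epsilon$. Let $d$ be the valuation of the different of $R'/R$. The kernel $P$ of the character $\sigma\mapsto\sigma z/z \bmod z$ is the Sylow $p$-subgroup of $G$. We write $|P|=p^r$ and $[G:P]=m$. Then $m$ divides $\epsilon$. Finally, fix an algebraically closed field $\kappa$ containing the residue field of $R'$.

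\subsection{Denominators of functions on the inertia group}
Let $B$ be the image of the injective ring homomorphism
\[ R'\otimes_RR'\longrightarrow\{\text{functions }G\to R'\},\qquad a\otimes b\longmapsto\big(\sigma\mapsto a\,\sigma(b)\big). \]

\begin{definition}
For $c\in\mathbb R$, consider the functions $f\colon G\to R'$ such that $z^{\lfloor\epsilon c\rfloor}f\in B$. Reduce them modulo $z$ and restrict them to $P$. We denote by $\mathcal F_c$ the $\kappa$-span of the resulting functions $P\to\kappa$.
\end{definition}

The spaces $\mathcal F_c$ increase with $c$, and $\mathcal F_c\cdot\mathcal F_{c'}\subseteq\mathcal F_{c+c'}$. We have $\mathcal F_c=0$ for $c<0$, and $\mathcal F_0$ contains the constants. Let $\delta_1$ denote the characteristic function of the identity.

\begin{lemma}\label{lemmaconductor}
If $\delta_1\in\mathcal F_c$, then $d\le c+(m-1)/\epsilon$.
\end{lemma}

\begin{proof}
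Both $\delta_1$ and $\mathcal F_c$ are defined over the residue field of $R'$. So there is an $f\colon G\to R'$ with $z^{\lfloor\epsilon c\rfloor}f\in B$ whose reduction agrees with $\delta_1$ on $P$. Let $\zeta$ run through lifts to $R'$ of the nontrivial $m$-th roots of unity, and put
\[ g(\sigma)=f(\sigma)\prod_\zeta(\sigma z/z-\zeta),\qquad s=\lfloor\epsilon c\rfloor+m-1. \]
Then $z^sg\in B$, and $g$ reduces to a nonzero multiple of $\delta_1$ on all of $G$.

The ring $B$ is stable under right translation. By Nakayama's lemma, the right translates of $g$ generate the $R'$-module of all functions $G\to R'$. Hence $z^s\delta_1\in B$.

Let $(\beta_j)$ be an $R$-basis of $R'$. By \eqref{eqdual}, $\delta_1$ corresponds to $\sum_j\beta_j^*\otimes\beta_j$. So $z^s\beta_j^*\in R'$ for all $j$. The $\beta_j^*$ span the inverse different, and therefore $d\le s/\epsilon$.
\end{proof}

\subsection{Lattices}
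Let $\Lambda$ be a free $R$-module of rank $N$, and let $M$ be a $G$-stable $R'$-lattice in $\Lambda\otimes_RK'$. There are a basis $b_1,\dots,b_N$ of $\Lambda\otimes_RR'$ and integers $n_i$ such that the $x_i=z^{n_i}b_i$ form a basis of $M$. Put
\[ \mu_i=n_i/\epsilon,\qquad\Delta=\sum_i|\mu_i|. \]
Write $\sigma x_i=\sum_jL_{ij}(\sigma)x_j$. The reductions $\overline L_{ij}\colon P\to\kappa$ are the matrix coefficients of the representation of $P$ on $M\otimes_{R'}\kappa$.

\begin{lemma}\label{lemmacoefficient}
We have $\overline L_{ij}\in\mathcal F_{\mu_j-\mu_i}$. In particular, $\overline L_{ij}=0$ if $\mu_j<\mu_i$.
\end{lemma}

\begin{proof}
Let $(\lambda_l)$ be a basis of $\Lambda$. Write $b_i=\sum_lb_{il}\lambda_l$ and $\lambda_l=\sum_jb'_{lj}b_j$, with coefficients in $R'$. Then
\[ (z/\sigma z)^{n_i}L_{ij}(\sigma)=z^{n_i-n_j}\sum_lb'_{lj}\,\sigma(b_{il}). \]
The left side takes values in $R'$ and reduces to $\overline L_{ij}$ on $P$. The sum on the right lies in $B$.
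\end{proof}

\subsection{Liftable lattices}

\begin{definition}
We call $M$ \emph{liftable} if $M\otimes_{R'}\kappa$ is the cotangent representation of a faithful action of $P$ on $A=O_\kappa[[X_1,\dots,X_N]]$ over $O_\kappa$.
\end{definition}

We do not require that the action fix an $O_\kappa$-point, so the representation itself need not lift. The property is preserved when $\kappa$ is enlarged.

\begin{proposition}\label{propdifferent}
Suppose that $M$ is liftable and that $p>2e+1$. Then
\[ d\le\theta\Delta+\frac{m-1}\epsilon,\qquad\text{where }\ \theta=\frac{16e^2r(p-1)}{(p-1)^2-4e^2}. \]
\end{proposition}

\begin{proof}
Put $\ell=\frac{p-1}{2e}-1>0$, so that $\theta=4r(p-1)/(\ell(\ell+2))$. Fix a real number
\[ \gamma>\frac{4\Delta}{\ell(\ell+2)}. \]
We will show that every character of order $p$ of a subgroup $H\subseteq P$, viewed as a function $H\to\mathbb F_p$, is the restriction of an element of $\mathcal F_\gamma$.

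\emph{A valuation on $A$.} Let $t_0<\dots<t_s$ be the distinct values of the $\mu_i$. We shorten each gap between them to at most $\gamma$. That is, for $\mu_i=t_j$ we put
\[ \nu_i=\sum_{l<j}\min(t_{l+1}-t_l,\gamma). \]
If $0\le\nu_j-\nu_i<\gamma$, then no gap between $\mu_i$ and $\mu_j$ has been shortened, so $\mu_j-\mu_i=\nu_j-\nu_i$. Let $\rho=\max_i\nu_i$. By Lemma \ref{lemmagaps} and the choice of $\gamma$, we have $\rho<\ell\gamma$.

Choose the coordinates $X_i$ so that they map to the basis $(x_i\otimes1)$ of $M\otimes\kappa$. Put
\[ w(X_i)=\rho+\gamma+\nu_i,\qquad w(\varpi)=2(\rho+\gamma). \]
Every element of $(\mathfrak m^2,\varpi)$ has valuation at least $2(\rho+\gamma)\ge w(X_i)+\gamma$. Let $I_a=\{y\in A: w(y)\ge a\}$. By Lemma \ref{lemmacoefficient}, for $\sigma\in P$ we have
\begin{equation}\label{eqlinear}
\sigma X_i\equiv\sum_{j\,:\,0\le\nu_j-\nu_i<\gamma}\big[\overline L_{ij}(\sigma)\big]X_j\pmod{I_{w(X_i)+\gamma}},
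\end{equation}
where brackets denote Teichm\"uller lifts. Each function $\overline L_{ij}$ in this sum lies in $\mathcal F_{\nu_j-\nu_i}$. It follows from \eqref{eqlinear} that $w$ is $P$-invariant. Moreover,
\begin{equation}\label{eqwp}
w(p)=2e(\rho+\gamma)<2e(\ell+1)\gamma=(p-1)\gamma.
\end{equation}

\emph{Representations with small denominators.} For $a\ge0$, put $U_a=I_a/I_{a+\gamma}$. As $w(\varpi)\ge\gamma$, this is a $\kappa$-linear representation of $P$. It has a basis consisting of the monomials in $\varpi,X_1,\dots,X_N$ whose weight lies in $[a,a+\gamma)$.

Apply $\sigma$ to such a monomial of weight $b$, and expand using \eqref{eqlinear}. The coefficient of a basis monomial of weight $b'$ is a sum of products of the $\overline L_{ij}(\sigma)$. In each product the differences $\nu_j-\nu_i$ add up to $b'-b<\gamma$. Hence all matrix coefficients of $U_a$ lie in $\mathcal F_\gamma$.

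\emph{Characters.} Let $\chi\colon H\to\mathbb F_p$ be a nontrivial homomorphism with kernel $H'$, and choose $\sigma$ with $\chi(\sigma)=1$. By \eqref{eqwp} and Lemma \ref{lemmakummer}, there is an $a$ such that $\sigma$ acts nontrivially on $U_a^{H'}$. It acts unipotently, so some $u\in U_a^{H'}$ satisfies $(\sigma-1)u\ne0$ and $(\sigma-1)^2u=0$. Then
\[ hu=u+\chi(h)(\sigma-1)u\qquad(h\in H). \]
Thus $\chi$ is the restriction of a matrix coefficient of $U_a$, and so of an element of $\mathcal F_\gamma$.

\emph{Conclusion.} Choose a chain $P=H_0\supset\dots\supset H_r=1$ with steps of index $p$. For each $j<r$, choose $f_j\in\mathcal F_\gamma$ that restricts to a character $H_j\to\mathbb F_p$ with kernel $H_{j+1}$. Then
\[ \delta_1=\prod_{j<r}\big(1-f_j^{\,p-1}\big)\in\mathcal F_{r(p-1)\gamma}. \]
Now apply Lemma \ref{lemmaconductor}, and let $\gamma$ decrease to its lower bound.
\end{proof}

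\section{Discrepancies}\label{secdiscrepancy}

\subsection{Geometric setup}\label{secgeometric}
Let $\widetilde X$, $X$, $\Gamma$ and $v$ be as in the introduction, and let $N=\dim X$. Extend $v$ to $K'=k(X)$. Let $G\subseteq\Gamma$ be the inertia group, and put $K=(K')^G$. The extension $K/k(X)^\Gamma$ is unramified at this valuation. Let $R\subseteq R'$ be the valuation rings of $K$ and $K'$. We are now in the situation of \S\ref{secsetup}, and we have a $G$-equivariant map $\spec R'\to X$.

As $k$ is perfect, $R$ and $R'$ are local rings of smooth varieties along smooth divisors. So the modules
\[ \Lambda=\Omega_{R/k}+R\,\frac{d\pi}\pi,\qquad\Omega'=\Omega_{R'/k}+R'\,\frac{dz}z \]
are free of rank $N$. Put $M=\Omega_{X/k}\otimes R'$. Both $M$ and $\Lambda\otimes R'$ are contained in $\Omega'$.

The determinant of $\Omega_{R/k}\otimes R'\to\Omega_{R'/k}$ generates the different. Hence the determinant of $\Lambda\otimes R'\to\Omega'$ has valuation
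\[ d_{\log}=d-1+1/\epsilon. \]

The \emph{log discrepancy} of $v$ is $a(v)=\sum_i\mu_i$, where the $\mu_i$ are attached to $\Lambda$ and $M$. When $X\to X/\Gamma$ is \'etale in codimension one, this is the usual log discrepancy over $X/\Gamma$. Let $\omega_0$ generate the canonical sheaf of $X$ at the center of $v$. A $\Gamma$-invariant rational $n$-canonical form $\omega=f\omega_0^{\otimes n}$ then vanishes at $v$ to order
\begin{equation}\label{eqorder}
\ord_v(\omega)=v(f)+n\big(a(v)-1\big).
\end{equation}

\begin{lemma}\label{lemmaa}
The lattice $M$ is liftable, and $a(v)\ge\Delta-2d_{\log}$.
\end{lemma}

\begin{proof}
The group $P$ fixes the geometric point $\spec\kappa\to\spec R'\to X$. It therefore acts on the complete local ring of $\widetilde X\otimes_OO_\kappa$ at that point, which is a power series ring over $O_\kappa$. This action is faithful, because $\Gamma$ acts faithfully on $X$. Its cotangent representation is $M\otimes\kappa$.

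The lattice $M+\Lambda\otimes R'$ lies between $\Lambda\otimes R'$ and $\Omega'$. Hence the negative $\mu_i$ have sum at least $-d_{\log}$. This gives the inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thmlocal}}
We have $e^2\le e^2r\le p/50$ and $p>50$. So $p>2e+1$, and
\begin{equation}\label{eqtheta}
\theta\le\frac{(8p/25)(p-1)}{(p-1)^2-2p/25}<\frac{p-1}{3p-2}.
\end{equation}
The last inequality is equivalent to $p^2-36p+25>0$.

As $m\le\epsilon$, Proposition \ref{propdifferent} gives $d_{\log}\le\theta\Delta$. By Lemma \ref{lemmaa},
\begin{equation}\label{eqlower}
a(v)\ge(1-2\theta)\Delta.
\end{equation}

It remains to bound $\Delta$ from below. By Lemma \ref{lemmaarc}, there is an embedding $R\subset R_1=\kappa_1[[\pi]]$, with $\kappa_1$ algebraically closed, such that $K_1'=K'\otimes_K\kappa_1((\pi))$ is a field. This field is totally ramified over $\kappa_1((\pi))$, with group $G$. So its ramification index is $|G|$, and its different has valuation at least $1-1/|G|$.

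Extend the scalars of $\Lambda$ to $R_1$, and those of $M$ to the valuation ring of $K_1'$. The $\mu_i$ do not change, and the lattice remains liftable. Proposition \ref{propdifferent} now gives
\[ 1-\frac1{|G|}\le\theta\Delta+\frac{m-1}{|G|}. \]
Thus $\theta\Delta\ge1-1/|P|\ge1-1/p$. Combining this with \eqref{eqlower} and \eqref{eqtheta}, we obtain
\[ a(v)\ge\frac{1-2\theta}{\theta}\cdot\frac{p-1}p>1. \]
This proves the theorem. \qed

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

\subsection{Reduction of forms}
Let $S$ be the space of $n$-canonical forms on $F_\eta$ that are regular at all divisorial valuations. Such a form pulls back to a regular form on any \'etale chart of the generic fiber. So
\[ S_O=S\cap H^0\big(\mathcal X,\omega_{\mathcal X/O}^{\otimes n}\big) \]
is a saturated submodule of rank $P_n(F_\eta)$. It follows that $S_O/\varpi S_O$ injects into $H^0(\mathcal X_k,\omega^{\otimes n})$. It is therefore enough to show that the reduction $\overline\omega$ of any $\omega\in S_O$ is regular at every divisorial valuation $v$ of $F_k$.

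The valuation $v$ has a center on the coarse space of $\mathcal X$, which is proper. \'Etale locally on the coarse space, $\mathcal X$ has the form $[\widetilde X/\Gamma]$ with $\widetilde X$ affine and $\Gamma$ finite \cite[Lemma 2.2.3]{AV}. Passing to such a chart replaces $v$ by an unramified extension, which does not change the order of $\overline\omega$. We may also discard all but one component of the special fiber, and replace $\Gamma$ by the stabilizer of that component.

We are then in the situation of \S\ref{secgeometric}. Let $y\in X$ be the center of $R'$, and let $\mathcal O$ be the local ring of $\widetilde X$ at $y$. Write $\omega=f\omega_0^{\otimes n}$, where $\omega_0$ generates $\omega_{\widetilde X/O}$ at $y$ and $f\in\mathcal O$. By \eqref{eqorder}, we have to prove that
\begin{equation}\label{eqgoal}
v(\overline f)+n\,a(v)\ge n.
\end{equation}

\subsection{The unramified and wild cases}
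If $G$ is trivial, then $M\subseteq\Omega_{R/k}$, so $a(v)\ge1$.

Suppose that $p$ divides $|G|$. The group $G$ fixes the closure of $y$ pointwise, so it embeds in the automorphism group of a $k$-point of $\mathcal X$. Hence Theorem \ref{thmlocal} applies, and $a(v)>1$. In both cases \eqref{eqgoal} follows.

\subsection{The tame case}
Suppose that $G=\langle\sigma\rangle$ has order $m>1$ prime to $p$. Then $\epsilon=m$ and $\Omega'=\Lambda\otimes R'$. Let $\zeta\in O$ be the $m$-th root of unity with the same reduction as $\sigma z/z$.

The fixed scheme $Z$ of $G$ is smooth over $O$. Its ideal in $\mathcal O$ is generated by part $X_1,\dots,X_c$ of a system of \'etale coordinates, and by averaging we may assume that $\sigma X_j=\zeta^{a_j}X_j$ with $0<a_j<m$. The image of $X_j$ in $R'$ is again an eigenvector, so it has valuation at least $a_j/m$. Writing $dX_j=X_j\,d\log X_j$, we get
\begin{equation}\label{eqage}
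a(v)\ge\frac1m\sum_ja_j.
\end{equation}

Let $J_b\subseteq\mathcal O$ be the ideal generated by the monomials $X^\alpha$ with $\sum_j a_j\alpha_j\ge b$. The module $\mathcal O/J_b$ is an iterated extension of free modules over the local ring of $Z$. So membership in $J_b$ can be tested at the generic point of $Z$, which has characteristic zero.

Let $w_0$ be the monomial valuation at that point with $w_0(X_j)=a_j$. It is a positive integer multiple of a normalized divisorial valuation. Its inertia group contains $G$, so its ramification index over $F_\eta$ is at least $m$.

As $\omega\in S$, the order of $\omega$ with respect to logarithmic forms is at least $n$ at the corresponding valuation of $F_\eta$. In characteristic zero, this order is multiplied by the ramification index under pullback. Therefore
\[ w_0(f)+n\sum_ja_j\ge mn. \]
Thus $f\in J_b$ for $b=mn-n\sum_j a_j$, and so $v(\overline f)\ge b/m$. Together with \eqref{eqage}, this gives \eqref{eqgoal}. \qed

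\subsection{Stabilizers acting on cohomology}
For a moduli stack, the hypothesis can often be checked on cohomology.

\begin{corollary}
Let $\mathcal X$ be a smooth proper Deligne--Mumford stack over $O$ whose fibers are geometrically connected and have trivial generic stabilizer. Suppose that the automorphism group of each $k$-point has a faithful representation in characteristic zero, of dimension at most $b$ and with rational character. If $(p-1)^2\ge50e^2b$, then $P_n(F_k)\ge P_n(F_\eta)$ for all $n$.
\end{corollary}

\begin{proof}
By the theorem of Minkowski and Schur \cite{SerreBounds}, the order of such a group has $p$-adic valuation at most
\[ \sum_{j\ge0}\Big\lfloor\frac b{p^j(p-1)}\Big\rfloor\le\frac{bp}{(p-1)^2}\le\frac p{50e^2}. \]
So Theorem \ref{thmmain} applies.
\end{proof}

Over $W(k)$ this covers all $p\ge1+\sqrt{50b}$, whereas the same bound excludes wild stabilizers only for $p>b+1$.

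\section{Proofs of technical results}

\subsection{Shortening the gaps}

\begin{lemma}\label{lemmagaps}
Let $t_0<\dots<t_s$ be real numbers, and let $\gamma,\ell>0$. If $\sum_{l<s}\min(t_{l+1}-t_l,\gamma)\ge\ell\gamma$, then $\sum_l|t_l|\ge\ell(\ell+2)\gamma/4$.
\end{lemma}

\begin{proof}
The hypothesis implies $s\ge\ell$. Write $\ell=2q+u$, with $q$ an integer and $0\le u<2$. For $0\le j\le q$, omit the first $j$ and the last $j$ gaps from the sum. This shows that $t_{s-j}-t_j\ge(\ell-2j)\gamma$. Summing over $j$, we find
\[ \sum_l|t_l|\ge(q+1)(q+u)\gamma. \]
Finally, $(q+1)(q+u)-\ell(\ell+2)/4=u(2-u)/4\ge0$.
\end{proof}

\subsection{A generic arc}

\begin{lemma}\label{lemmaarc}
In the situation of \S\ref{secgeometric}, there are an algebraically closed field $\kappa_1$ and a local embedding of $k$-algebras $R\subset\kappa_1[[\pi]]$, sending $\pi$ to $\pi$, such that $K'\otimes_K\kappa_1((\pi))$ is a field.
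\end{lemma}

\begin{proof}
Let $\kappa_0$ be the residue field of $R$. Choose $y_2,\dots,y_N\in R$ that lift a separating transcendence basis of $\kappa_0/k$. Then $\pi,y_2,\dots,y_N$ are \'etale coordinates. Let $\partial_1,\dots,\partial_N$ be the dual derivations. They extend uniquely to every separable algebraic extension of $K$.

Let $\kappa_1$ be an algebraic closure of $\kappa_0(c_2,\dots,c_N)$, where the $c_j$ are indeterminates. By Hensel's lemma, the assignments $\pi\mapsto\pi$ and $y_j\mapsto\overline y_j+c_j\pi$ extend to an embedding $R\to\kappa_1[[\pi]]$ that induces the inclusion $\kappa_0\subset\kappa_1$.

Embed $K'$ over $K$ in an algebraic closure of $\kappa_1((\pi))$, and put $L=K'\cap\kappa_1((\pi))$. As $K'/K$ is Galois, it suffices to prove that $L=K$.

Let $R_L$ be the valuation ring of $L$. For $g\in R_L$ we have
\[ \partial_1g+\sum_{j\ge2}c_j\,\partial_jg=\frac{dg}{d\pi}\in\kappa_1[[\pi]]. \]
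The $c_j$ are algebraically independent over the residue field of $R_L$. So the left side has valuation $\min_jv(\partial_jg)$, and hence $\partial_jg\in R_L$ for all $j$. It follows that $\Omega_{R_L/k}=\Omega_{R/k}\otimes R_L$, so $R_L$ is unramified over $R$. Since $G$ is an inertia group, $L=K$.
\end{proof}

\end{document}
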